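\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\po}{\partial\Omega}

\begin{document}

\title[Mean convex counterexamples to the Minkowski inequality]
{Mean convex counterexamples to the Minkowski inequality
under nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Minkowski inequality, which holds for outward minimizing
domains in manifolds with nonnegative Ricci curvature, is false for mean
convex domains in all sufficiently high dimensions. The ambient manifold may
be taken Ricci flat and asymptotically conical. The sharp isoperimetric
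inequality for minimal hypersurfaces fails in the same manifolds.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned here with bounded domains $\Omega$, with smooth boundary, in
a complete noncompact Riemannian manifold $M$ of dimension $n+1\ge3$, having
nonnegative Ricci curvature and positive asymptotic volume ratio
\[
  \theta=\lim_{r\to\infty}\frac{|B_r(x)|}{|B^{n+1}|\,r^{n+1}} .
\]
Here $B^k$ is the unit ball in $\R^k$. We denote by $H$ the sum of the
principal curvatures of $\po$, so that $H=n$ on the unit sphere $\Sp^n$, and
call $\Omega$ \emph{mean convex} if $H\ge0$. The \emph{Minkowski inequality}
is the statement
\begin{equation}\label{mink}
  \Q(\Omega):=\frac{\int_{\po}H}
  {n\,(\theta\,|\Sp^n|)^{1/n}\,|\po|^{(n-1)/n}}\ \ge\ 1 .
\end{equation}
For $M=\R^{n+1}$ it is classical when $\Omega$ is convex. It was extended to
star-shaped mean convex domains by Guan and Li \cite{GL}, and by Huisken to
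\emph{outward minimizing} domains, that is, those whose perimeter cannot be
lowered by enlarging them; see \cite{FS,AFM2}. Benatti, Fogagnolo and Mazzieri
\cite{BFM} proved \eqref{mink} for outward minimizing domains in every
manifold $M$ as above.

An outward minimizing domain is mean convex, and it is a long-standing
question whether mean convexity alone suffices; see \cite{DHMT,AFM2} for the
Euclidean case. In $\R^3$ this was recently confirmed by Li and Li \cite{LL},
Fogagnolo and Mazzieri \cite{FM}, and Luo and Wei \cite{LW}. In general there
are two results pointing in the same direction. The Willmore inequality of
Agostiniani, Fogagnolo and Mazzieri \cite{AFM1} gives \eqref{mink} for all
mean convex domains if the average of $H$ is replaced by its $L^n$ average.
If the \emph{sectional} curvature of $M$ is nonnegative, the Sobolev
inequality of Brendle \cite{Br} gives, for all mean convex domains,
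\begin{equation}\label{brendle}
  \Q(\Omega)\ \ge\ \bigl(|B^n|/|\Sp^n|\bigr)^{1/n},
\end{equation}
and the right hand side tends to $1$ as $n\to\infty$.

Our purpose is to show that under the Ricci hypothesis the answer is
negative, even asymptotically. The ambient spaces in our main result are the
complete, asymptotically conical, Ricci flat manifolds of B\"ohm
\cite{Bo1,Bo2}, which are recalled in Section 5.

\begin{thm}\label{main}
There exist constants $c<1$ and $n_0$ with the following property. For every
$n\ge n_0$, the manifold $\R^3\times\Sp^{n-2}$, with B\"ohm's Ricci flat
metric, contains a bounded domain $\Omega$, with smooth connected boundary,
such that $H>0$ on $\po$ and
\begin{equation}\label{fail}
  \int_{\po}H\ \le\ c\,n\,(\theta\,|\Sp^n|)^{1/n}\,|\po|^{(n-1)/n}.
\end{equation}
\end{thm}

Accordingly, outward minimization cannot be weakened to mean convexity in the
theorem of \cite{BFM}, nor sectional curvature to Ricci curvature in
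\eqref{brendle}. We do not estimate $n_0$, and we do not decide the question
in $\R^{n+1}$, $n\ge3$. Theorem \ref{main} does show that a proof covering all
Euclidean spaces must use more than their Ricci curvature and volume growth.

The examples come from a totally geodesic hypersurface whose boundary is too
small in relation to its area. It is not enough to thicken this hypersurface,
because folding two sheets together produces total mean curvature $\pi$ per
unit of edge, that is $\pi/2$ for each sheet, and this factor outweighs the
gain. We take many sheets instead, and close them by means of singly periodic
minimal surfaces, at a cost arbitrarily close to $1$ for each sheet.

In Section 2 we pass to a problem for surfaces in a three dimensional
manifold with a weight. This is solved for singular surfaces of revolution in
Section 3, and the singularities are removed in Section 4. Theorem \ref{main}
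is proved in Section 5, along with its counterpart for minimal hypersurfaces.
In Section 6 we show that, with metrics of positive Ricci curvature, any
constant $c>7/8$ can be achieved in \eqref{fail}.

\section{Reduction to three dimensions}

Let $q=n-2$. On $\R^3\times\Sp^q$ we consider smooth complete metrics
\begin{equation}\label{metric}
  dr^2+g(r)^2\,g_{\Sp^2}+f(r)^2\,g_{\Sp^q}.
\end{equation}
The eigenvalues of the Ricci tensor, in the directions of $\partial_r$,
$\Sp^2$ and $\Sp^q$, are
\begin{align}\label{ricci}
 R_1&=-2\frac{g''}{g}-q\frac{f''}{f},\notag\\
 R_2&=\frac{1-g'^2}{g^2}-\frac{g''}{g}-q\frac{f'g'}{fg},\\
 R_3&=(q-1)\frac{1-f'^2}{f^2}-\frac{f''}{f}-2\frac{f'g'}{fg}.\notag
\end{align}
If $g/r\to g_\infty$ and $f/r\to f_\infty$ as $r\to\infty$, then
\begin{equation}\label{avr}
  \theta\,|\Sp^n|=4\pi\,|\Sp^q|\,g_\infty^2f_\infty^q .
\end{equation}

When $q$ is large, the last factor in \eqref{metric} acts as a weight on the
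other three dimensions. This is a familiar device in the study of the
Bakry--\'Emery tensor; see Lott \cite{Lo}. Let $M_q$ be manifolds of the form
\eqref{metric}, defined for a sequence $q\to\infty$, with warping functions
$g_q,f_q$ and positive asymptotic slopes $g_{q,\infty},f_{q,\infty}$. We
suppose there are an open interval $I$, smooth positive functions $g,\rho$ on
$I$, and positive constants $\ell_q,\kappa$, such that
\begin{equation}\label{conv}
  g_q\to g,\qquad \rho_q:=(f_q/\ell_q)^q\to\rho
  \qquad\text{in } C^1_{\rm loc}(I),
\end{equation}
\begin{equation}\label{kappa}
  n\,\bigl\{g_{q,\infty}^2\,(f_{q,\infty}/\ell_q)^q\bigr\}^{1/n}\to\kappa .
\end{equation}
Give $U=I\times\Sp^2$ the metric $dr^2+g^2g_{\Sp^2}$. For a smooth domain
$D\Subset U$ with outer normal $\nu$, the weighted mean curvature of
$\partial D$ is
\[
  H_\rho=H+\partial_\nu\log\rho .
\]

\begin{prop}\label{reduce}
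Assume \eqref{conv} and \eqref{kappa}, and let $H_\rho>0$ on $\partial D$.
Then $\Omega_q=D\times\Sp^q\subset M_q$ has positive mean curvature for large
$q$, and
\[
  \lim_{q\to\infty}\Q(\Omega_q)
  =\frac1\kappa\,\frac{\int_{\partial D}H_\rho\,\rho}{\int_{\partial D}\rho}.
\]
\end{prop}

\begin{proof}
The mean curvature of $\po_q$ is the weighted mean curvature of $\partial D$
formed with $g_q$ and $\rho_q$. By \eqref{conv} it converges uniformly to
$H_\rho$, and its average $\overline H_q$ over $\po_q$ converges to
$\int H_\rho\rho/\int\rho$. Also $|\po_q|=|\Sp^q|\,\ell_q^q\,A_q$, where
$A_q\to\int_{\partial D}\rho$. From \eqref{avr},
\begin{equation}\label{Qq}
  \Q(\Omega_q)=\frac{\overline H_q}{n}
  \left\{\frac{A_q}{4\pi\,g_{q,\infty}^2\,(f_{q,\infty}/\ell_q)^q}
  \right\}^{1/n},
\end{equation}
and the result follows from \eqref{kappa}.
\end{proof}

For $s<t$ in $I$, we now set
\begin{equation}\label{mu}
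  w=g\rho,\qquad \mu(s,t)=\frac{w(s)+w(t)}{\int_s^t w\,dr}.
\end{equation}
Thus $\mu(s,t)$ is the ratio of weighted boundary length to weighted area for
the equatorial annulus $[s,t]\times\Sp^1\subset U$. The next two sections are
devoted to the following result, which involves no curvature hypothesis.

\begin{thm}\label{three}
Let $g,\rho$ be smooth positive functions on $I$, let $s<t$ belong to $I$ and
let $\mu>\mu(s,t)$. Then there is a domain $D\Subset U$, with smooth connected
boundary, such that $H_\rho>0$ and
\[
  \int_{\partial D}H_\rho\,\rho\ <\ \mu\int_{\partial D}\rho .
\]
\end{thm}

Let $\Q(M)$ denote the infimum of $\Q(\Omega)$ over bounded domains in $M$
with smooth connected boundary and $H>0$. Combining Proposition \ref{reduce}
and Theorem \ref{three}, we have, under \eqref{conv} and \eqref{kappa},
\begin{equation}\label{limsup}
  \limsup_{q\to\infty}\Q(M_q)\ \le\ \frac{\mu(s,t)}{\kappa}.
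\end{equation}

\section{Networks}

Let $\varphi$ and $\vartheta$ be latitude and longitude on $\Sp^2$. Away from
the poles, $U=V\times\Sp^1$, where $V=I\times(-\pi/2,\pi/2)$ has the metric
$dr^2+g^2d\varphi^2$ and the circles have radius $g\cos\varphi$. Put
$W=w\cos\varphi$. For an arc $\gamma\subset V$ with unit normal $\nu$, we
write
\begin{equation}\label{k}
  k=\operatorname{div}_\gamma\nu+\partial_\nu\log W .
\end{equation}
The surface $\gamma\times\Sp^1$ then has weighted mean curvature $k$ and
weighted area $2\pi\int_\gamma W$.

By a \emph{network} we mean a connected union $\N$ of finitely many smooth
compact embedded arcs in $V$, meeting only at their endpoints, which we call
vertices. We require that, at each vertex, the outgoing unit tangents are
distinct, number at least three, and have sum zero. We define
\[
  \A(\N)=\int_\N W,\qquad \M(\N)=\int_\N|k|\,W .
\]

\begin{prop}\label{skeleton}
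If $\mu>\mu(s,t)$, there is a network $\N$ with $\M(\N)<\mu\,\A(\N)$.
\end{prop}

\begin{proof}
We begin with a configuration in the Euclidean plane, depending on two large
integers $J$ and $N$. Choose angles $0<\alpha_1<\dots<\alpha_J\le\pi/2$ of the
form $\alpha_j=j\alpha_1$, such that
\begin{equation}\label{balance}
  2\sum_{j=1}^J\sin\alpha_j=1 .
\end{equation}
Since $\sin\alpha_j\ge2\alpha_j/\pi$, we have $\alpha_J\le\pi/(2J)$, and hence
$2\sum\alpha_j\to1$ as $J\to\infty$.

From each of the points $P_i=(0,2i)$, $i=1,\dots,N$, draw a ray in the
direction $(-1,0)$ and $2J$ segments in the directions
$(\sin\alpha_j,\pm\cos\alpha_j)$. By \eqref{balance} these $2J+1$ directions
have sum zero. For $i<N$, the $j$th ascending segment from $P_i$ and the $j$th
descending segment from $P_{i+1}$ are stopped at their common point
$(\tan\alpha_j,2i+1)$. They form one arc, which turns there through the angle
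$2\alpha_j$. The $j$th ascending segment from $P_N$ is stopped at height
$2N+j$ and continued by a ray in the direction $(-1,0)$, so that it turns
through $\pi/2+\alpha_j$. The descending segments from $P_1$ are treated
symmetrically. These arcs meet only at the points $P_i$. We round off the
corners by small convex arcs, which does not change the total turning. The
resulting configuration has
\[
  K=N+2J
\]
horizontal rays, at distinct heights $c_1,\dots,c_K$, and its total absolute
curvature is
\[
  \mathcal K=2N\sum_{j=1}^J\alpha_j+\pi J .
\]
By taking first $J$ and then $N$ large, we can arrange that
$\mu(s,t)\,\mathcal K<\mu K$.

Now truncate the rays at a fixed negative value of $x_1$, and map two copies
of the configuration into $V$ by
\[
  (r,\varphi)=(t+\delta g(t)x_1,\ \delta x_2),\qquad
  (r,\varphi)=(s-\delta g(s)x_1,\ \delta x_2),
\]
where $\delta>0$ is small. Join corresponding rays along the lines
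$\varphi=\delta c_i$. Both maps are conformal at points of the line $x_1=0$,
which contains the vertices, so we obtain a network $\N_\delta$. On the
joining lines, $|k|=|\tan\varphi|/g=O(\delta)$. After rescaling, the metric
on each copy converges smoothly to the Euclidean one, and $W$ converges to
$w(t)$ or $w(s)$. Consequently, as $\delta\to0$,
\[
  \M(\N_\delta)\to\mathcal K\,\bigl(w(s)+w(t)\bigr),\qquad
  \A(\N_\delta)\to K\int_s^tw\,dr ,
\]
and we take $\N=\N_\delta$ with $\delta$ small.
\end{proof}

The curvature $k$ of this network has no particular sign. We correct this by
replacing each arc with a chain of thin lenses. Let us call a network
\emph{convex} if it is the boundary of a compact set $Z\subset V$, the sectors
at each vertex lie alternately inside and outside $Z$, and $k>0$ on every
closed arc, with respect to the outer normal of $Z$.

\begin{prop}\label{lens}
For any network $\N$, there are convex networks $\N'$ with $\A(\N')$ and
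$\M(\N')$ arbitrarily close to $2\A(\N)$ and $2\M(\N)$.
\end{prop}

\begin{proof}
Fix $\varepsilon>0$ and let $\sigma>0$ be small, the same for all arcs. Along
an arc $\gamma$ of $\N$ we use Fermi coordinates $(x,y)$, where $x$ is arc
length and $y$ is signed distance in the direction $\nu$. Put
$\psi=|k|+\varepsilon$, and divide $\gamma$ into
$\lceil(2\sigma)^{-1}\int_\gamma\psi\rceil$ intervals $[x_{i-1},x_i]$ on which
$\psi$ has equal integrals. On each of them define
\[
  u(x)=\sigma\,\frac{(x-x_{i-1})(x_i-x)}{x_i-x_{i-1}} .
\]
Then $|u'|\le\sigma$, with equality at both ends. Moreover $u\to0$ and
$u''=-2\sigma/(x_i-x_{i-1})\to-\psi$, uniformly as $\sigma\to0$. Let $Z$ be
the union of all the lenses $\{|y|\le u(x)\}$, and let $\N'=\partial Z$.

As the tangents at each vertex of $\N$ are distinct, the lenses meet only at
their tips when $\sigma$ is small. At an interior division point, the four
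outgoing tangents of $\N'$ are $(\pm1,\pm\sigma)/\sqrt{1+\sigma^2}$. At a
vertex of $\N$, each tangent $e$ is replaced by its two rotations through
$\pm\arctan\sigma$, whose sum is $2e/\sqrt{1+\sigma^2}$. In both cases the
tangents are distinct and have sum zero, and the sectors alternate. The
curvatures \eqref{k} of the two sides of a lens are
\[
  \psi+k+o(1)\qquad\text{and}\qquad\psi-k+o(1),
\]
where $k$ refers to $\gamma$. Hence $\N'$ is convex for small $\sigma$, and as
$\sigma\to0$,
\[
  \A(\N')\to2\A(\N),\qquad \M(\N')\to2\M(\N)+2\varepsilon\A(\N).
\]
Since $\varepsilon$ is arbitrary, the proof is complete.
\end{proof}

\section{Desingularization}

The surface $\N\times\Sp^1$ is singular along a circle over each vertex. We
replace these circles by small copies of Karcher's saddle towers, which are
conjugate to the minimal graphs of Jenkins and Serrin \cite{JS} over convex
equilateral polygons. The result we need is the following; see \cite{Ka} and
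\cite{PT}.

\begin{thm}[Karcher]\label{tower}
Let $e_1,\dots,e_{2l}$, $l\ge2$, be distinct unit vectors in $\R^2$ with sum
zero. There is a connected, properly embedded minimal surface
$T\subset\R^2\times\R$, invariant under a vertical translation, whose quotient
has finite topology and exactly $2l$ ends. These are of Scherk type and are
asymptotic to vertical half planes in the directions $e_1,\dots,e_{2l}$.
\end{thm}

The vectors $e_j$, in cyclic order, are the sides of a strictly convex
polygon, so the exceptional polygons of \cite{PT} do not arise. Let $(x,y)$ be
orthonormal coordinates in $\R^2$ with $x$ in the direction $e_j$, and let $z$
be the vertical coordinate. The $j$th end, or \emph{wing}, is a graph
\[
  y=\omega_j(x,z),\qquad x\ge b,
\]
and for some constant $\omega_j^\infty$ the function
$\omega_j-\omega_j^\infty$ and its derivatives are $O(e^{-\beta x})$, with
$\beta>0$. For $B\ge b$, we let $T_B$ denote $T$ with the part $x>B$ of every
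wing removed. It is connected, and compact modulo the period.

The use of Scherk surfaces to resolve curves of intersection goes back to
Traizet \cite{Tr} and Kapouleas \cite{Kap}. Our task is easier than theirs,
since we require only an inequality for the mean curvature. In place of an
inverse for the Jacobi operator $L=\Delta_T+|A_T|^2$, the following suffices.

\begin{prop}\label{barrier}
For any $B\ge b$ and $\eta>0$, there is a smooth periodic function $v$ on $T$,
with compact support modulo the period, such that $Lv=-1$ on $T_B$ and
$Lv\le\eta$ on $T$.
\end{prop}

\begin{proof}
We work in the quotient. The Dirichlet eigenvalues of $L$ are strictly
monotone with respect to the domain, so zero is not an eigenvalue on $T_{B'}$
for some $B'\in(B+1,B+2)$. Solving a Dirichlet problem there and cutting off,
we get a smooth function $v_0$, supported in $T_{B+2}$, with $Lv_0=-1$ on
$T_{B+1}$.

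On a wing the coordinate $x$ is harmonic and $0<|\nabla x|\le1$. Hence, for
any smooth function $\chi\ge0$,
\begin{equation}\label{Lchi}
  L[\chi(x)]\ \ge\ \chi''(x)\,|\nabla x|^2 .
\end{equation}
Take $\chi=0$ for $x\le B$, $\chi''>0$ on $(B,B+3)$ and $\chi''=0$ for
$x\ge B+3$. We use $\chi(x)$ on every wing, and extend it by zero to $T_B$.
For a large constant $C_1$, the function $v_0-C_1\chi$ is then mapped by $L$
to a nonpositive function, equal to $-1$ on $T_B$. Finally we multiply $\chi$
by a cut-off function which decreases from $1$ to $0$ on $[S,2S]$, where
$S>B+3$. Since $\chi$ grows linearly, the product has second derivative
$O(1/S)$ there. It is still nonnegative, so \eqref{Lchi} gives the assertion
for large $S$.
\end{proof}

\begin{prop}\label{smooth}
Let $\N$ be a convex network. Then there are domains $D_m\Subset U$, with
smooth connected boundaries and $H_\rho>0$, such that as $m\to\infty$,
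\begin{equation}\label{limits}
  \int_{\partial D_m}\rho\to2\pi\A(\N),\qquad
  \int_{\partial D_m}H_\rho\,\rho\to2\pi\M(\N).
\end{equation}
\end{prop}

\begin{proof}
Fix a vertex $P$, with outgoing tangents $e_1,\dots,e_{2l}$. Let $X\in\R^2$
be normal coordinates in $V$ centred at $P$, and put $z=R\vartheta$, where $R$
is the radius of the circle over $P$. In the coordinates $(X,z)$, the metric
of $U$ and the weight are smooth and independent of $z$, and the metric is
Euclidean at $X=0$. We scale the surface $T$ of Theorem \ref{tower} to have
period $2\pi R$. For each positive integer $m$, the surface $m^{-1}T$ is then
well defined near the circle.

In the coordinates $(x,y)$ associated with $e_j$, the $j$th arc is a graph
$y=y_j(x)=O(x^2)$, for $0\le x\le3d$, say. Let $\xi$ be a smooth function
with values in $[0,1]$, equal to $0$ on $(-\infty,1]$ and to $1$ on
$[2,\infty)$. We replace the corresponding part of $\N\times\Sp^1$ by
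$m^{-1}T_b$, together with the graphs of
\begin{equation}\label{glue}
  u_j(x,z)=\bigl(1-\xi(x/d)\bigr)\,\frac1m\,\omega_j(mx,mz)
  +\xi(mx/b)\,y_j(x),
\end{equation}
for $b/m\le x\le3d$. Doing this at every vertex, we obtain a smooth closed
surface $\Gamma_m$. It is connected, because $\N$ and the pieces $T_b$ are.

If $b$ is large and $d$ small, the graphs \eqref{glue} lie in disjoint narrow
wedges about the directions $e_j$. Furthermore, after dilation by $m$, the
surface $\Gamma_m$ differs from $T$ by $O(1/m)$, with all derivatives, on each
fixed $T_B$. Hence $\Gamma_m$ is embedded for large $m$. The sectors between
the wings lie alternately on the two sides of $T$, just as those at $P$ lie
alternately inside and outside $Z$. It follows that $\Gamma_m$ bounds a
domain which coincides with the interior of $Z\times\Sp^1$ away from the
singular circles.

Next we estimate the weighted mean curvature of $\Gamma_m$, using $C$ for
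constants independent of $m$. Near $T_{2b}$, the dilated metric differs from
the Euclidean one, and the dilated weight from a constant, by $O(1/m)$ with
all derivatives. As $T$ is minimal, the weighted mean curvature of the dilated
surface is $O(1/m)$ there, so that $|H_\rho|\le C$ in the original scale. For
a graph $y=u(x,z)$, we have
\[
  H_\rho=a^{\alpha\beta}(x,u,Du)D_{\alpha\beta}u+a^0(x,u,Du),
\]
with smooth coefficients, and $a^{\alpha\beta}(0,0,\cdot)$ are those of the
Euclidean mean curvature operator. In the range $2b/m\le x\le d$ we have
$u_j=\tilde\omega+y_j$, where $\tilde\omega=m^{-1}\omega_j(mx,mz)$ satisfies
\[
  \tilde\omega=O(1/m),\qquad D\tilde\omega=O(e^{-\beta mx}),\qquad
  D^2\tilde\omega=O(me^{-\beta mx}),
\]
and $a^{\alpha\beta}(0,0,D\tilde\omega)D_{\alpha\beta}\tilde\omega=0$. Since
\[
  a^{\alpha\beta}(x,u_j,Du_j)-a^{\alpha\beta}(0,0,D\tilde\omega)=O(x+1/m),
\]
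the term containing $D^2\tilde\omega$ is $O((1+mx)e^{-\beta mx})$. The other
terms differ from their values for the graph of $y_j$ by
$O(|\tilde\omega|+|D\tilde\omega|)$. In the range $d\le x\le3d$, the
difference $u_j-y_j$ is $O(1/m)$ in $C^2$. Therefore
\begin{equation}\label{error}
  |H_\rho-k|\ \le\ C(1+mx)e^{-\beta mx}+\frac Cm,
  \qquad \frac{2b}m\le x\le3d,
\end{equation}
where $k$ is evaluated at $(x,y_j(x))$. In particular, $|H_\rho|\le C_0$ on
all of $\Gamma_m$, for some constant $C_0$.

Let $k_0=\min_\N k>0$. By \eqref{error} we can fix $B\ge2b$ so that, for large
$m$, we have $H_\rho\ge k_0/2$ outside the parts of $\Gamma_m$ which
correspond to the pieces $T_B$. Put $\Lambda=C_0+1$, and at each vertex take
$v$ from Proposition \ref{barrier} with $\eta=k_0/(4\Lambda)$. We transfer $v$
to $\Gamma_m$, and move $\Gamma_m$ along its outer normal by
$\Lambda m^{-2}v$. After dilation this is a displacement by $\Lambda v/m$,
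supported in a fixed region where the surface, the metric and the weight are
within $O(1/m)$ of their limits. It changes the dilated weighted mean
curvature by $-\Lambda m^{-1}Lv+O(m^{-2})$. In the original scale, $H_\rho$ is
thus replaced by
\[
  H_\rho-\Lambda Lv+O(1/m).
\]
This is at least $1-O(1/m)$ on the parts corresponding to $T_B$, and at least
$k_0/4-O(1/m)$ elsewhere. For large $m$, the new surface is embedded and
bounds a domain $D_m$ with $0<H_\rho\le C$. The parts which have been moved,
together with the pieces $m^{-1}T_{2b}$, have area $O(1/m)$. So \eqref{limits}
follows from \eqref{glue} and \eqref{error}.
\end{proof}

Theorem \ref{three} is now obtained by applying Propositions \ref{skeleton},
\ref{lens} and \ref{smooth} in succession.

\section{Ricci flat metrics}

B\"ohm \cite{Bo1,Bo2} proved that, for each $q\ge2$, there is a smooth
complete Ricci flat metric \eqref{metric} on $\R^3\times\Sp^q$, with
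$g(0)=f'(0)=0$, $g'(0)=1$ and $f(0)>0$, which is asymptotic to the Ricci flat
cone over $\Sp^2\times\Sp^q$. That is,
\begin{equation}\label{cone}
  g_\infty^2=\frac1{n-1},\qquad f_\infty^2=\frac{q-1}{n-1}.
\end{equation}
We denote this manifold by $M_q$, scale it so that $f_q(0)=q$, and take
$\ell_q=q$. By \eqref{cone}, condition \eqref{kappa} holds with $\kappa=1$.

To verify \eqref{conv}, we drop the subscript $q$ for the moment and put
\[
  a=g'/g,\qquad p=\rho'/\rho,\qquad h=2a+p .
\]
By \eqref{ricci}, the equations $R_1=R_2=R_3=0$ become
\begin{equation}\label{ode}
  h'=-2a^2-\frac{p^2}{q},\qquad a'+ha=\frac1{g^2},\qquad
  p'+hp=\frac{q-1}{q}\,\rho^{-2/q}.
\end{equation}
Multiplying the last two by $g^2\rho$ and integrating, we find
\[
  gg'\rho=\int_0^r\rho,\qquad
  g^2\rho'=\frac{q-1}{q}\int_0^rg^2\rho^{1-2/q}.
\]
Hence $a,p>0$ for $r>0$, and $\rho\ge\rho(0)=1$. It follows that
$p'\le1-p^2$, with $p(0)=0$, and we obtain in turn
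\begin{equation}\label{bounds}
  0\le p\le1,\quad 1\le\rho\le e^r,\quad re^{-r}\le gg'\le r,\quad
  re^{-r/2}\le g\le r .
\end{equation}
By \eqref{ode} and \eqref{bounds}, all derivatives of $g_q$ and $\rho_q$ are
bounded on compact subsets of $I=(0,\infty)$, uniformly in $q$. Every sequence
$q\to\infty$ therefore has a subsequence along which \eqref{conv} holds. The
limit satisfies \eqref{bounds}, so that $a>0$, and
\begin{equation}\label{soliton}
  h'=-2a^2,\qquad p'=1-hp .
\end{equation}
These equations are satisfied by Bryant's three dimensional steady Ricci
soliton, but we shall use nothing beyond \eqref{bounds} and \eqref{soliton}.

\begin{prop}\label{gap}
For any such limit and any $s>0$, we have $\mu(s,t)<1$ when $t$ is large.
\end{prop}

\begin{proof}
First, $h\ge1$. Indeed $h$ is decreasing and $0\le p\le h$, so that
$h(r_1)<1$ would give $p'\ge1-h(r_1)^2>0$ for all $r\ge r_1$, contradicting
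$p\le1$. Now set
\[
  \zeta=\frac{w'}{w}-1=a+p-1=\frac{h+p}{2}-1 .
\]
Since $hp=(1+\zeta)^2-a^2$, we get from \eqref{soliton}
\begin{equation}\label{zeta}
  \zeta'=-\zeta-\tfrac12\zeta^2-\tfrac12a^2,
\end{equation}
and consequently
\begin{equation}\label{mono}
  (w\zeta)'=\tfrac12w\,(\zeta^2-a^2)=\tfrac12w\,(p-1)(h-1)\le0 .
\end{equation}

We claim that $\zeta$ is negative somewhere. If not, then since
$a=h-1-\zeta$,
\[
  a'=-\tfrac32a^2+\zeta+\tfrac12\zeta^2\ \ge\ -\tfrac32a^2 ,
\]
so that $a\ge c_1/r$ for $r\ge1$, with $c_1>0$. But then \eqref{zeta} gives
$(e^r\zeta)'\le-c_1^2e^r/(2r^2)$, and $\zeta$ becomes negative after all.

From the claim and \eqref{mono}, $w'-w=w\zeta$ is bounded above by a negative
constant for large $r$. Hence
\[
  w(t)+w(s)-\int_s^tw\,dr=2w(s)+\int_s^tw\zeta\,dr\ \to\ -\infty
\]
as $t\to\infty$.
\end{proof}

We can now prove Theorem \ref{main}. Choose a sequence along which $\Q(M_q)$
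tends to its upper limit, and pass to a subsequence satisfying \eqref{conv}.
By \eqref{limsup} and Proposition \ref{gap},
\[
  \limsup_{q\to\infty}\Q(M_q)<1 .
\]
Any constant $c$ strictly between this upper limit and $1$ has the required
property. \qed

\medskip

When the sectional curvature is nonnegative, Brendle \cite{Br} proved that
compact minimal hypersurfaces $\Sigma$ satisfy
$|\partial\Sigma|\ge n(\theta|B^n|)^{1/n}|\Sigma|^{(n-1)/n}$. Proposition
\ref{gap} shows that this does not extend to Ricci flat manifolds either.

\begin{cor}\label{minimal}
There is a constant $c<1$ such that, for all large $n$, B\"ohm's manifold
$\R^3\times\Sp^{n-2}$ contains a compact totally geodesic hypersurface
$\Sigma$ with
\[
  |\partial\Sigma|\ \le\ c\,n\,(\theta\,|B^n|)^{1/n}\,|\Sigma|^{(n-1)/n}.
\]
\end{cor}

\begin{proof}
The hypersurface $\Sigma_q=\{s\le r\le t,\ \varphi=0\}\times\Sp^q$ is fixed by
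the isometry $\varphi\mapsto-\varphi$, and so is totally geodesic. Along a
sequence satisfying \eqref{conv}, we have
$|\partial\Sigma_q|/|\Sigma_q|\to\mu(s,t)$. Computing as in \eqref{Qq}, and
using $(|B^n|/|\Sp^n|)^{1/n}\to1$, we get
\[
  \frac{|\partial\Sigma_q|}{n\,(\theta\,|B^n|)^{1/n}\,|\Sigma_q|^{(n-1)/n}}
  \ \to\ \mu(s,t).
\]
We conclude by Proposition \ref{gap} and the preceding argument with
subsequences.
\end{proof}

\section{Refinements}

The constant $c$ in Theorem \ref{main} was not made explicit. If the metric is
not required to be Ricci flat, we can prescribe the weight and obtain a
definite value.

\begin{thm}\label{positive}
For every $c>7/8$ and all sufficiently large $n$, there is a complete metric
on $\R^3\times\Sp^{n-2}$, with positive Ricci curvature and $\theta>0$, for
which \eqref{fail} holds for some bounded domain $\Omega$ with smooth
connected boundary and $H>0$.
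\end{thm}

\begin{proof}
Fix $0<\eta<1/100$ and put $\gamma=4+\eta$. We take
$f=\varepsilon\,(q+F)$ in \eqref{metric}, and define $C^1$, piecewise smooth
functions $g$ and $F$ on an interval $[r_0,\infty)$, with $F(r_0)=0$. The
positive parameters $\lambda$, $q$, $\varepsilon$ will be chosen in this
order.

For $r\ge\eta$ we write $g=\lambda G$ and $a=G'/G$. On $[\eta,1]$ we take
\[
  G=r^2,\qquad F'=\gamma/r .
\]
On $[1,1+\eta]$ we let $a$ decrease linearly from $2$ to $\eta$, and take
\[
  F'=\gamma+4-2a-9(r-1).
\]
On $[1+\eta,\infty)$ we take
\[
  F'=8-10\eta,\qquad
  G'(r)=G'(1+\eta)\Bigl\{\frac1q+\Bigl(1-\frac1q\Bigr)e^{1+\eta-r}\Bigr\}.
\]
We close the manifold by a spherical cap, setting on $[r_0,\eta]$
\[
  g=\tau\sin\frac{r-r_0}{\tau},\qquad F'=\frac{\gamma\,g}{\lambda\eta^3},
  \qquad \tau=\frac{\lambda\eta^2}{\sqrt{1-4\lambda^2\eta^2}},
\]
where $r_0=\eta-\tau\arccos(2\lambda\eta)$. Then $g$ and $F$ are $C^1$ and
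increasing, and the metric is smooth at $r=r_0$.

Put $\phi=q/(q+F)\in(0,1]$. On the cap, \eqref{ricci} gives
\[
  R_1=R_2=\frac2{\tau^2}-\frac{\phi\,\gamma\,g'}{\lambda\eta^3},
\]
which is positive for small $\lambda$. For $r\ge\eta$,
\[
  G^2R_2=\lambda^{-2}-G'^2-GG''-\phi\,F'GG' .
\]
The functions $G'$, $F'$ and $GG''$ are bounded above independently of
$\lambda$ and $q$. So is $\phi G$, because $G\le C(1+r/q)$ and $F\ge r-1$.
Hence we can fix $\lambda$, independently of $q$, so that $R_2>0$ everywhere
and $R_1>0$ on the cap. On the three remaining intervals, $R_1$ is given
respectively by
\[
  \frac{\phi\gamma-4}{r^2},\qquad
  -2a'(1-\phi)+9\phi-2a^2\ \ge\ 9\phi-8,\qquad -2\frac{G''}{G}.
\]
These are positive for large $q$, since $\phi\to1$ uniformly on
$[r_0,1+\eta]$. Lastly,
\[
  (q+F)^2R_3=(q-1)(\varepsilon^{-2}-F'^2)-(q+F)\,(F''+2F'g'/g).
\]
For fixed $q$, both $F'$ and the last term are bounded on $[r_0,\infty)$, so
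$R_3>0$ when $\varepsilon$ is small.

The expressions \eqref{ricci} are affine in $(g'',f'')$, with continuous
coefficients, and their one-sided limits at $r=\eta,1,1+\eta$ are positive. We
may therefore mollify $g$ and $f$ within distance $1/q$ of these three points,
retaining positive Ricci curvature. This defines smooth complete manifolds
$M_q$.

With $\ell_q=\varepsilon q$, condition \eqref{conv} holds on $I=(\eta,1)$,
with $g=\lambda r^2$ and $\rho=e^F$, a constant multiple of $r^\gamma$. Since
$f_{q,\infty}/\ell_q=(8-10\eta)/q$ and $g_{q,\infty}$ is a fixed multiple of
$1/q$, condition \eqref{kappa} holds with $\kappa=8-10\eta$. The function $w$
is a multiple of $r^{6+\eta}$. Letting $s\to\eta$ and $t\to1$ in
\eqref{limsup}, we obtain
\[
  \limsup_{q\to\infty}\Q(M_q)\ \le\
  \frac{7+\eta}{8-10\eta}\cdot\frac{1+\eta^{6+\eta}}{1-\eta^{7+\eta}},
\]
which is less than $c$ if $\eta$ is small.
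\end{proof}

We note finally that the proof of Corollary \ref{minimal} applies without
change to these metrics, with the limit $\mu(s,t)/\kappa$. They therefore
contain totally geodesic hypersurfaces satisfying its conclusion for any given
$c>7/8$. We make no claim that $7/8$ is the least possible value.

\begin{thebibliography}{99}

\bibitem{AFM1} V. Agostiniani, M. Fogagnolo and L. Mazzieri,
\emph{Sharp geometric inequalities for closed hypersurfaces in manifolds with
nonnegative Ricci curvature}, Invent. Math. \textbf{222} (2020), 1033--1101.

\bibitem{AFM2} V. Agostiniani, M. Fogagnolo and L. Mazzieri,
\emph{Minkowski inequalities via nonlinear potential theory},
Arch. Ration. Mech. Anal. \textbf{244} (2022), 51--85.

\bibitem{BFM} L. Benatti, M. Fogagnolo and L. Mazzieri,
\emph{Minkowski inequality on complete Riemannian manifolds with nonnegative
Ricci curvature}, Anal. PDE \textbf{17} (2024), 3039--3077.

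\bibitem{Bo1} C. B\"ohm,
\emph{Inhomogeneous Einstein metrics on low-dimensional spheres and other
low-dimensional spaces}, Invent. Math. \textbf{134} (1998), 145--176.

\bibitem{Bo2} C. B\"ohm,
\emph{Non-compact cohomogeneity one Einstein manifolds},
Bull. Soc. Math. France \textbf{127} (1999), 135--177.

\bibitem{Br} S. Brendle,
\emph{Sobolev inequalities in manifolds with nonnegative curvature},
Comm. Pure Appl. Math. \textbf{76} (2023), 2192--2218.

\bibitem{DHMT} J. Dalphin, A. Henrot, S. Masnou and T. Takahashi,
\emph{On the minimization of total mean curvature},
J. Geom. Anal. \textbf{26} (2016), 2729--2750.

\bibitem{FM} M. Fogagnolo and L. Mazzieri,
\emph{A sharp total mean curvature inequality in $\R^3$}, arXiv:2612.06586.

\bibitem{FS} A. Freire and F. Schwartz,
\emph{Mass-capacity inequalities for conformally flat manifolds with
boundary}, Comm. Partial Differential Equations \textbf{39} (2014), 98--119.

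\bibitem{GL} P. Guan and J. Li,
\emph{The quermassintegral inequalities for $k$-convex starshaped domains},
Adv. Math. \textbf{221} (2009), 1725--1732.

\bibitem{JS} H. Jenkins and J. Serrin,
\emph{Variational problems of minimal surface type II},
Arch. Rational Mech. Anal. \textbf{21} (1966), 321--342.

\bibitem{Kap} N. Kapouleas,
\emph{Complete embedded minimal surfaces of finite total curvature},
J. Differential Geom. \textbf{47} (1997), 95--169.

\bibitem{Ka} H. Karcher,
\emph{Embedded minimal surfaces derived from Scherk's examples},
Manuscripta Math. \textbf{62} (1988), 83--114.

\bibitem{LL} J. Li and X. Li,
\emph{Minkowski inequality for surfaces}, arXiv:2612.06212.

\bibitem{Lo} J. Lott,
\emph{Some geometric properties of the Bakry--\'Emery--Ricci tensor},
Comment. Math. Helv. \textbf{78} (2003), 865--883.

\bibitem{LW} Luo and Wei,
\emph{Mean width and the Minkowski inequality for closed embedded surfaces},
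arXiv:2612.11337.

\bibitem{PT} J. P\'erez and M. Traizet,
\emph{The classification of singly periodic minimal surfaces with genus zero
and Scherk-type ends}, Trans. Amer. Math. Soc. \textbf{359} (2007), 965--990.

\bibitem{Tr} M. Traizet,
\emph{Construction de surfaces minimales en recollant des surfaces de Scherk},
Ann. Inst. Fourier (Grenoble) \textbf{46} (1996), 1385--1442.

\end{thebibliography}

\end{document}
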